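\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title[Index theorems for immersed free boundary minimal surfaces]
{Index theorems for immersed free boundary minimal surfaces in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an orientable immersed free boundary minimal surface of Morse index four in the three dimensional ball has genus at most one and at most three boundary components. It is the critical catenoid, an embedded pair of pants, or a self-intersecting surface of genus one with area between $2\pi$ and $5\pi/2$. We do not rule out the last two cases. The proof rests on lower bounds for the index which hold in every topology. In particular, the index of a surface which is stable with fixed boundary is at least its first Betti number.
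\end{abstract}

\maketitle

\section{Introduction}
This note concerns the Morse index of free boundary minimal surfaces in the unit ball $B^3$. The equatorial disk has index one, and every other orientable such surface has index at least four. The critical catenoid has index four \cite{D}, \cite{SZ}, \cite{T1}, and it is conjectured to be the only example. We study this question for orientable immersed surfaces, with no assumption of embeddedness or symmetry. We show that a surface of index four other than the critical catenoid is either an embedded pair of pants, or a self-intersecting surface of genus one with two or three boundary components and area between $2\pi$ and $5\pi/2$. We have not been able to exclude these cases, so the result falls short of the conjecture.

The classification follows from general estimates. Suppose that $\Sigma$ is not flat, and has genus $g$ and $b$ boundary curves of lengths $L_1,\dots,L_b$. Let $\ind$ be its index and $\ind_0$ its index for variations which fix the boundary. We prove that
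\[
 \ind\ \ge\ \frac23\Big(g+b+\sum_j\lfloor L_j/\pi\rfloor\Big)
 \qquad\text{and}\qquad
 \ind+3\ind_0\ \ge\ 2g+b-1 .
\]
We also show that $\ind\ge b+1$ for embedded star-shaped surfaces.

The bound $\ind\ge(2g+b-1)/3$ was obtained by P. Sargent \cite{Sa} and by L. Ambrozio, A. Carlotto and B. Sharp \cite{ACS}. For index four it gives $2g+b\le 13$. B. Devyver \cite{D} and H. Tran \cite{T1} showed that a surface of index four has first Steklov eigenvalue one and is stable with fixed boundary. With \cite{FS3} this settles the case of annuli. Tran also showed that an embedded example has genus zero, and he has recently excluded many symmetry groups \cite{T2}. The embedded case was announced in \cite{ER}, but it is listed as open in \cite{C}, and as open for $3\le b\le13$ in \cite{T2}.

As in the uniqueness theorems for disks of J. C. C. Nitsche \cite{N} and of A. Fraser and R. Schoen \cite{FS2}, the method is complex analytic. Here the holomorphic differentials serve as test fields, an idea we take from A. Ros \cite{R} which is also used in \cite{Sa} and \cite{ACS}. For the first estimate we replace the pointwise boundary condition of those two papers by a condition on Fourier coefficients, and we count the solutions by the Riemann--Roch theorem. For the second we multiply a harmonic field by the position vector, regarding both as quaternions. Products with the position vector were used in spheres by A. Savo \cite{Sv}. In the ball it turns out that the second variations of the four components add up to exactly zero, while three of the components vanish on the boundary.

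The corresponding problem for closed minimal surfaces in $\mathbb S^3$ was solved by F. Urbano \cite{U}, who characterized the Clifford torus by its index. There the conformal vector fields give eigenfunctions of the Jacobi operator. This fails in the ball, which is why we count test fields instead.

\section{Index estimates}

Throughout, $\Sigma$ is a compact connected oriented surface of genus $g$ with boundary components $\gamma_1,\dots,\gamma_b$, and $x:\Sigma\to B^3$ is a free boundary minimal immersion which is not flat. It extends analytically across $\p\Sigma$ (see \cite{DHT}), and its umbilics are isolated. We write $L_j$ for the length of $\gamma_j$, so that $L=\sum L_j$ is twice the area.

Let $\nu$ be the unit normal, $A=-d\nu$ the shape operator, and $K=-\frac12|A|^2$ the curvature. Put $\zeta=x\cdot\nu$ and $x^T=x-\zeta\nu$. Then
\[
 \n_Vx^T=V+\zeta AV,\qquad \n\zeta=-Ax^T .
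\]
On $\p\Sigma$ the outward conormal is $\eta=x$. We set $T=\nu\times\eta$ and $\kappa=A\eta\cdot\eta$, and a prime denotes the derivative along $T$. Since $\zeta=0$ on $\p\Sigma$, the boundary is a line of curvature, and there
\begin{equation}\label{bdry}
 T'=-x-\kappa\nu,\qquad \nu'=\kappa T,\qquad \p_\eta\nu=-\kappa x,\qquad \p_\eta\zeta=-\kappa .
\end{equation}
The zeros of $\kappa$ are umbilics, so they are isolated.

With $\mathcal L=\Delta+|A|^2$, the index form is
\begin{align*}
 Q(f,h)&=\int_\Sigma\big(\n f\cdot\n h-|A|^2fh\big)-\int_{\p\Sigma}fh\\
 &=-\int_\Sigma f\,\mathcal Lh+\int_{\p\Sigma}f\,(\p_\eta h-h).
\end{align*}
We write $Q(f)=Q(f,f)$. The index of $Q$ is $\ind$, and its index on functions vanishing on $\p\Sigma$ is $\ind_0$. We extend $Q$ to $\mathbb R^m$-valued functions by summing over components. We will use the following principle.

\smallskip
\noindent$(*)$ {\em Let $E$ be a finite dimensional real vector space, mapped linearly to the $\mathbb R^m$-valued functions on $\Sigma$. If $Q\le0$ on the image, and no nonzero element of $E$ is mapped into $\ker Q$, then $\dim E\le m\ind$.}
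\smallskip

\noindent Otherwise some nonzero element would have image $L^2$-orthogonal to all negative eigenfunctions. On such functions $Q\ge0$, with equality only on $\ker Q$.

We will also need the vector valued function
\[
 \phi=(1+|x|^2)\nu-2\zeta x,
\]
whose components are the normal parts of conformal vector fields of the ball (compare \cite{FS3}). We have $\mathcal L\nu=0$, $\mathcal L\zeta=0$, $\mathcal L(|x|^2\nu)=4\nu-4Ax^T$ and $\mathcal L(\zeta x)=-2Ax^T$. Thus $\mathcal L\phi=4\nu$, and by (\ref{bdry}), $\p_\eta\phi=\phi=2\nu$ on $\p\Sigma$. Hence for every $\mathbb R^3$-valued function $Y$,
\begin{equation}\label{phi}
 Q(Y,\phi)=-4\int_\Sigma Y\cdot\nu .
\end{equation}

\begin{theorem}\label{first}
The index of $\Sigma$ satisfies
\[
 3\ind\ \ge\ 2\Big(g+b+\sum_{j=1}^b\lfloor L_j/\pi\rfloor\Big)\ >\ 2\Big(g+\frac L\pi\Big).
\]
\end{theorem}

\begin{proof}
Let $X$ be a tangent vector field, regarded as an $\mathbb R^3$-valued function. Its Euclidean derivative is $D_VX=\n_VX+(AV\cdot X)\nu$, and $|AX|^2=-K|X|^2$. Therefore by Bochner's formula
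\begin{equation}\label{bochner}
\begin{split}
 |DX|^2-|A|^2|X|^2&=|\n X|^2+K|X|^2\\
 &=(\dv X)^2+(\curl X)^2+\dv\big(\n_XX-(\dv X)X\big).
\end{split}
\end{equation}
On $\p\Sigma$ write $X=u\eta+vT$. Then $\n_TX=(u'-v)\eta+(v'+u)T$, and so
\begin{equation}\label{flux}
\begin{split}
 \big(\n_XX-(\dv X)X\big)\cdot\eta&=v\,\n_TX\cdot\eta-u\,\n_TX\cdot T\\
 &=u'v-uv'-u^2-v^2 .
\end{split}
\end{equation}
It follows that
\begin{equation}\label{tangent}
 Q(X)=\int_\Sigma\big[(\dv X)^2+(\curl X)^2\big]+\int_{\p\Sigma}\big(u'v-uv'-2u^2-2v^2\big).
\end{equation}

Call $X$ harmonic if $\dv X=\curl X=0$. Harmonic fields correspond bijectively to holomorphic $1$-forms by $\omega=X^\flat+i*X^\flat$, and $\omega(T)=v+iu$ on $\p\Sigma$. Let $s$ be arc length on $\gamma_j$, and expand $\omega(T)=\sum_kc_{jk}e^{2\pi iks/L_j}$ there. For harmonic $X$, (\ref{tangent}) becomes
\begin{equation}\label{fourier}
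 Q(X)=2\sum_{j,k}(\pi k-L_j)\,|c_{jk}|^2 .
\end{equation}

Since $\gamma_j$ is analytic, $z_j=e^{2\pi is/L_j}$ extends to a holomorphic coordinate near $\gamma_j$, with $|z_j|\le1$ on $\Sigma$. Attaching the disks $\{1\le|z_j|\le\infty\}$ gives a closed Riemann surface of genus $g$. Let $n_j=\lfloor L_j/\pi\rfloor$. Consider the meromorphic $1$-forms on this surface with poles only at the points $z_j=\infty$, of order at most $n_j+1$. By the Riemann--Roch theorem they form a space of complex dimension $g-1+\sum(n_j+1)$. On the $j$th disk such a form is $\sum_{k\le n_j}a_kz_j^k\,dz_j/z_j$, so $c_{jk}=0$ for $k>n_j$. By (\ref{fourier}) we obtain a space $\mathcal H$ of harmonic fields on which $Q\le0$, with
\[
 \dim_{\mathbb R}\mathcal H=2\Big(g+b-1+\sum_j n_j\Big).
\]

We now add two more directions. The field $x^T$ has divergence $2$ and curl $0$, and on the boundary it has $u=1$, $v=0$. Polarizing (\ref{tangent}), we find for every tangent field $X$ that
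\[
 Q(x^T,X)=2\int_\Sigma\dv X-2\int_{\p\Sigma}X\cdot\eta=0 .
\]
In particular $Q(x^T)=0$. By (\ref{phi}), $\phi$ is also $Q$-orthogonal to every tangent field, and
\[
 Q(\phi)=-4\int_\Sigma\big(1+|x|^2-2\zeta^2\big)<0,
\]
because $\zeta^2\le|x|^2<1$ in the interior. Thus $Q(Y)\le0$ whenever $Y=X+\lambda x^T+\mu\phi$ with $X\in\mathcal H$ and $\lambda,\mu\in\mathbb R$.

Suppose that such a $Y$ lies in $\ker Q$. Then $0=Q(Y,\phi)=\mu Q(\phi)$, so $\mu=0$. The normal component of the condition $\p_\eta Y=Y$ now reads $\kappa(u+\lambda)=0$, and so $u=-\lambda$ on $\p\Sigma$. By (\ref{tangent}),
\[
 0=Q(Y)=Q(X)=-2\int_{\p\Sigma}(\lambda^2+v^2).
\]
Hence $\lambda=0$ and $\omega$ vanishes along $\p\Sigma$, which gives $X=0$. The theorem follows from $(*)$ with $E=\mathcal H\oplus\mathbb R^2$ and $m=3$.
\end{proof}

When $\Sigma$ is stable with fixed boundary, the factor three can be avoided.

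\begin{theorem}\label{second}
The indices of $\Sigma$ satisfy $\ind+3\ind_0\ge2g+b-1$. In particular, if $\ind_0=0$, then the index is at least the first Betti number of $\Sigma$.
\end{theorem}

\begin{proof}
Let $X$ be a harmonic field. Identify $\mathbb R^3$ with the imaginary quaternions, and consider the $\mathbb R^4$-valued function
\[
 F=xX=-x\cdot X+x\times X .
\]
For an orthonormal tangent frame $e_1,e_2$ we have $D_{e_i}F=e_iX+xD_{e_i}X$. Imaginary quaternions satisfy
\[
 \langle pq,p'q'\rangle=(p\cdot q)(p'\cdot q')+(p\cdot p')(q\cdot q')-(p\cdot q')(q\cdot p').
\]
Since $\dv X=0$ and $\n_XX=\frac12\n|X|^2$, this gives
\[
 \sum_i\langle e_iX,xD_{e_i}X\rangle=x\cdot D_XX+\tfrac12x^T\cdot\n|X|^2
 =x^T\cdot\n|X|^2+\zeta\,AX\cdot X .
\]
By (\ref{bochner}), $|DX|^2-|A|^2|X|^2=\frac12\Delta|X|^2$. Therefore
\begin{align*}
 |DF|^2-|A|^2|F|^2&=2|X|^2+\tfrac12|x|^2\Delta|X|^2+2x^T\cdot\n|X|^2+2\zeta\,AX\cdot X\\
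 &=\dv\Big(\tfrac12|x|^2\n|X|^2+2(x\cdot X)X\Big).
\end{align*}
We integrate and use (\ref{flux}) to evaluate $\frac12\p_\eta|X|^2$. The result is
\begin{equation}\label{null}
 Q(x\cdot X)+Q(x\times X)=\int_{\p\Sigma}\big(u'v-uv'-2v^2\big).
\end{equation}

By Hodge theory, the harmonic fields with $v=0$ on $\p\Sigma$ form a space isomorphic to $H^1(\Sigma,\p\Sigma;\mathbb R)$, which has dimension $2g+b-1$. For these fields the right side of (\ref{null}) is zero, and $x\times X$ vanishes on $\p\Sigma$. Let $E$ be the subspace on which the three components of $x\times X$ are $L^2$-orthogonal to the negative Dirichlet eigenfunctions of $-\mathcal L$. Then $\dim E\ge2g+b-1-3\ind_0$. For $X\in E$ we have $Q(x\times X)\ge0$, and so $f=x\cdot X$ satisfies $Q(f)\le0$.

On $\p\Sigma$ we have $f=u$, and since $\dv X=0$,
\[
 \p_\eta f=u+\n_\eta X\cdot\eta=u-\n_TX\cdot T=0 .
\]
If $f\in\ker Q$, then $\p_\eta f=f$ forces $u=0$. Thus $X$ vanishes on $\p\Sigma$, and hence everywhere. The theorem follows from $(*)$ with $m=1$.
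\end{proof}

If the boundary curves are simple and $\zeta$ is positive, we can do better by closing up the Gauss map.

\begin{theorem}\label{third}
Suppose that $\zeta>0$ in the interior of $\Sigma$ and that $x$ is injective on each $\gamma_j$. Then $\Sigma$ is embedded, $g=0$, and $\ind\ge b+1$.
\end{theorem}

\begin{proof}
The function $\zeta$ is superharmonic, so $\kappa>0$ by (\ref{bdry}) and the Hopf lemma. Each $x(\gamma_j)$ is then a simple closed curve in $\mathbb S^2$ with nowhere zero geodesic curvature. It bounds a strictly convex disk $C_j$ with outward normal $\nu$.

The radial projection $x/|x|$ is a local diffeomorphism in the interior of $\Sigma$, since $\zeta\neq0$ there. In terms of arc length $s$ on $\gamma_j$ and the distance $t$ from $\gamma_j$,
\[
 \frac{x}{|x|}(s,t)=x(s,0)+\tfrac12t^2\kappa(s)\,\nu(s,0)+O(t^3).
\]
So it maps a collar of $\gamma_j$ homeomorphically onto an exterior collar of $C_j$. After attaching the disks $C_j$ we obtain a local homeomorphism from a closed connected surface to $\mathbb S^2$, which must be a homeomorphism. Thus $\Sigma$ is embedded and $g=0$.

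Now let $D_j=\{y\in\mathbb S^2: y\cdot c\le0\text{ for all }c\in C_j\}$ be the polar disk. It is strictly convex and lies in an open hemisphere. Its boundary is parametrized by $\nu|_{\gamma_j}$, with outward normal $x$, arc length $d\sigma=\kappa\,ds$ and geodesic curvature $1/\kappa$. Since $\p_\eta\nu=-\kappa x$, the Gauss map sends a collar of $\gamma_j$ diffeomorphically onto an exterior collar of $D_j$. Attaching the disks $D_j$ to $\Sigma$, we obtain a sphere $\widehat\Sigma$ and a branched covering $\nu:\widehat\Sigma\to\mathbb S^2$. This is a rational map for the pulled back complex structure, whose conformal class on $\Sigma$ is the given one. By the Gauss--Bonnet theorem its degree $d$ satisfies
\[
 4\pi d=-\int_\Sigma K+\sum_j|D_j|=\big(L-2\pi(2-b)\big)+\sum_j(2\pi-L_j),
\]
so $d=b-1$.

Consider the form $\widehat Q(f)=\int_{\widehat\Sigma}(|\n f|^2-|d\nu|^2f^2)$. By a theorem of N. Ejiri and M. Kotani \cite{EK} and of S. Montiel and A. Ros \cite{MR}, this form has index $2d-1$ for a dense set of rational maps of degree $d$. The three components of the map always lie in its kernel. By continuity of eigenvalues, it follows that $\widehat Q$ has at least $2d+2=2b$ nonpositive eigenvalues for every rational map of degree $d$. Let $E$ consist of those $f$ in the span of the corresponding eigenfunctions which satisfy
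\begin{equation}\label{mean}
 \int_{\p D_j}f\,d\sigma=\int_{\gamma_j}\kappa f\,ds=0,\qquad j=1,\dots,b .
\end{equation}
Then $\dim E\ge b$.

We claim that $\int_{D_j}|\n f|^2\ge2\int_{D_j}f^2$ for any function with zero mean on $\p D_j$. To see this, let $h$ minimize the Rayleigh quotient among such functions, and let $\mu>0$ be the minimum. Then $\Delta h=-\mu h$, and the normal derivative of $h$ is a constant $c$. Reilly's formula \cite{Re} gives
\[
 \int_{D_j}\big((\Delta h)^2-|\n^2h|^2-|\n h|^2\big)
 =\int_{\p D_j}\Big(2c\,h_{\sigma\sigma}+\frac{c^2+h_\sigma^2}{\kappa}\Big)d\sigma\ \ge\ 0 .
\]
Since $|\n^2h|^2\ge\frac12(\Delta h)^2$, we get $\frac12\mu^2\ge\mu$, which proves the claim.

For $f\in E$ we therefore have
\[
 Q(f)=\widehat Q(f)-\sum_j\int_{D_j}\big(|\n f|^2-2f^2\big)-\int_{\p\Sigma}f^2
 \ \le\ \widehat Q(f)-\int_{\p\Sigma}f^2\ \le\ 0 .
\]
Moreover $Q(\zeta)=0$, and $Q(f,\zeta)=-\int_{\p\Sigma}\kappa f=0$ by (\ref{mean}). So $Q(f+\lambda\zeta)=Q(f)\le0$ for all $\lambda$.

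Suppose that $f+\lambda\zeta\in\ker Q$. Then $Q(f)=0$, so $\widehat Q(f)=0$ and $f=0$ on $\p\Sigma$. Hence $f\in\ker\widehat Q$, and on $D_1$ it solves $\Delta f+2f=0$ with zero boundary values. As $D_1$ lies in an open hemisphere, $f=0$ on $D_1$, and $f\equiv0$ by unique continuation. Finally $\zeta\notin\ker Q$ by (\ref{bdry}), so $\lambda=0$. Applying $(*)$ to $E\oplus\mathbb R$ gives $\ind\ge b+1$.
\end{proof}

\section{Surfaces of index four}

Let $\sigma_1$ be the first nonzero Steklov eigenvalue of $\Sigma$. We use three results of Fraser and Schoen.
\begin{itemize}
\item[(a)] $\sigma_1L\le2\pi(g+b)$ \cite[Theorem 2.3]{FS1}.
\item[(b)] If $g=0$, $b\ge2$ and $\sigma_1=1$, then $x$ is an embedding \cite[Proposition 8.1]{FS3}.
\item[(c)] If $\Sigma$ is an annulus and $\sigma_1=1$, then it is congruent to the critical catenoid \cite[Theorem 1.2]{FS3}.
\end{itemize}

\begin{theorem}\label{main}
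Let $\Sigma$ be an orientable immersed free boundary minimal surface in $B^3$ of index four. Then one of the following holds.
\begin{itemize}
\item[(i)] $\Sigma$ is congruent to the critical catenoid.
\item[(ii)] $\Sigma$ is embedded, with genus zero and three boundary components.
\item[(iii)] $\Sigma$ has genus one and two or three boundary components, one of which is not a simple curve, and its area lies strictly between $2\pi$ and $5\pi/2$.
\end{itemize}
\end{theorem}

\begin{proof}
The equatorial disk has index one, so $\Sigma$ is not flat. We first recall from \cite{D} and \cite{T1} why $\ind_0=0$, $\zeta>0$ and $\sigma_1=1$.

For $a\in\mathbb R^3$, the Jacobi field $\nu\cdot a$ is $Q$-orthogonal to every function vanishing on $\p\Sigma$, and in particular to $(\phi-2\nu)\cdot a$. By (\ref{phi}) it follows that $Q(\nu\cdot a)=-2\int_\Sigma(\nu\cdot a)^2$, which is negative for $a\ne0$. Let $W$ be the span of the Dirichlet eigenfunctions of $-\mathcal L$ with nonpositive eigenvalues. An element of $W\cap\ker Q$ has zero Cauchy data, so it vanishes. By $(*)$ we have $3+\dim W\le4$. Since $\zeta$ is a nonzero element of $W$, we conclude that $\ind_0=0$ and that $\zeta$ is a first Dirichlet eigenfunction. We orient $\Sigma$ so that $\zeta>0$ in the interior.

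Next, $Q$ is negative definite on the span of the Steklov eigenfunctions with eigenvalue at most one. This span contains the constants and the three coordinate functions, so it contains nothing more. Thus $\sigma_1=1$.

Suppose that $g=0$. By Nitsche's theorem \cite{N} a free boundary minimal disk is flat, so $b\ge2$. Then $\Sigma$ is embedded by (b), and Theorem \ref{third} gives $b\le3$. By (c) we are in case (i) or (ii).

Suppose now that $g\ge1$. By Theorem \ref{third} some boundary curve is not simple, so there is a point $p\in\mathbb S^2$ with $m\ge2$ preimages in $\p\Sigma$. We use the standard monotonicity argument at $p$ (compare \cite{B}, \cite{V}). The field $Z=(x-p)/|x-p|^2$ satisfies
\[
 \dv_\Sigma Z=\frac{2\big((x-p)\cdot\nu\big)^2}{|x-p|^4},
\]
and $Z\cdot\eta=\frac12$ on $\p\Sigma$. Apply the divergence theorem outside small half disks about the preimages of $p$, and let these shrink. Each contributes $-\pi$, and so
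\[
 \frac L2-m\pi=\int_\Sigma\frac{2\big((x-p)\cdot\nu\big)^2}{|x-p|^4}.
\]
If $(x-p)\cdot\nu$ vanished identically, then $x-p$ would be tangent, and differentiation would give $A(x-p)=0$. This is impossible, since $A$ is invertible away from the umbilics. Therefore $L>4\pi$.

Theorem \ref{first} now gives $6>g+L/\pi>g+4$. Hence $g=1$ and $L<5\pi$. Since $\sigma_1=1$ and $L>4\pi$, (a) shows that $b\ge2$. Since $\ind_0=0$, Theorem \ref{second} gives $b+1\le4$. The area is $L/2$, so we are in case (iii).
\end{proof}

\begin{corollary}
An orientable immersed free boundary minimal surface in $B^3$ has index at least five if it has genus at least two, or at least four boundary components, or area at least $5\pi/2$. The same is true if it has connected boundary and is not an equatorial disk.
\end{corollary}

\begin{proof}
In each case the surface is not flat, so the argument at the start of the last proof gives $\ind\ge3+\dim W\ge4$. Equality is excluded by Theorem \ref{main}.
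\end{proof}

\end{document}
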